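# A Short Proof of the Space Lower Bound for Hamming Norm Estimation in Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Du, Mitzenmacher, Woodruff and Yang (Theory of Computing, 2023) states that $(1\pm\varepsilon)$-approximating the number of non-zero coordinates of an $N$-dimensional vector in a strict turnstile stream takes $\Omega(\varepsilon^{-2}\log N\log\log T)$ bits, even with a heavy hitters oracle of threshold $T$. Both their proof and the recent proof of Jiang, Liu and Yu first convert the streaming algorithm into a linear sketch. We give a short, self-contained proof that works with the algorithm itself. It uses no Fourier analysis, no direct sum theorem and no earlier communication lower bound. The proof covers every threshold, every $\varepsilon<1/3$, and streams of nearly linear length.

## 1 Introduction

Suppose a vector $x\in\mathbb Z^N$ starts at zero and receives at most $m$ updates, each adding an integer of magnitude at most $M$ to one coordinate. In the *strict turnstile* model, no coordinate ever becomes negative. An algorithm reads the updates once. With probability at least $2/3$, it must then approximate the *Hamming norm* $\|x\|_0=|\{u: x_u\neq0\}|$ within a factor $1\pm\varepsilon$.

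Kane, Nelson and Woodruff [KNW10b] solve this problem with $O(\varepsilon^{-2}\log N\,(\log(1/\varepsilon)+\log\log(mM)))$ bits. They keep about $\varepsilon^{-2}\log N$ counters and only need to know which of them are zero. Storing each counter modulo a random prime accounts for the factor $\log\log(mM)$. *Must every algorithm pay this price for every counter?*

Du, Mitzenmacher, Woodruff and Yang [DMWY23], extending [WY19], answer yes. They also allow a *heavy hitters oracle*, which reports whether the final value of a given coordinate reaches a threshold $T$. Their main theorem is a lower bound of $\Omega(\varepsilon^{-2}\log N\log\log T)$ bits for $N^{-0.49}\le\varepsilon<1/3$. The argument passes to linear sketches using [AHLW16], which requires streams of at least doubly exponential length. It then reduces, through a composition with Gap-Orthogonality, to a direct sum for Viola's Sum-Equal problem [Vio15].

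Jiang, Liu and Yu [JLY26] prove a bound of $\Omega(\varepsilon^{-2}\log(1+\varepsilon^2N)\log\log m)$ for sufficiently small $\varepsilon$ and $m\ge N^{C}$, where $C$ is a large constant. They develop a Fourier-analytic reduction from streaming algorithms to modular linear sketches, and then prove a lower bound for such sketches.

### 1.1 Our Results

We show that no reduction to sketches is needed. Call a stream *legal* if it has at most $m$ updates, each of magnitude at most $M$, and $0\le x_u<T$ holds for all $u$ at all times. Logarithms are to base 2, and implied constants are absolute.

**Theorem 1.1.** *Let $0<\varepsilon<1/3$, $m\ge 2N^{1.01}$, $M\ge1$ and $2<T\le\infty$. A one-pass algorithm that $(1\pm\varepsilon)$-approximates $\|x\|_0$ with probability at least $2/3$ on every legal stream uses*
$$\Omega\Big(\varepsilon^{-2}\log(1+\varepsilon^2N)\cdot\min\{\log m,\ \log\log(mM),\ \log\log T\}\Big)$$
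*bits of space.*

On a legal stream the heavy hitters oracle always answers "no", so it can be removed from the algorithm. This yields both forms of the lower bound in [DMWY23].

**Corollary 1.2.** *Let $N^{-0.49}\le\varepsilon<1/3$ and $m\ge N$. In the strict turnstile model, $(1\pm\varepsilon)$-approximating $\|x\|_0$ requires:*

*(a) $\Omega(\varepsilon^{-2}\log N\log\log T)$ bits with a heavy hitters oracle of threshold $T>2$, provided $m\ge\log T$ and $mM\ge T$;*

*(b) $\Omega(\varepsilon^{-2}\log N\log\log(mM))$ bits without an oracle, provided $M\le 2^{\mathrm{poly}(m)}$ for a fixed polynomial.*

*Proof.* Apply Theorem 1.1 to the first $N_0=\lfloor (N/2)^{0.99}\rfloor$ coordinates. We have $m\ge2N_0^{1.01}$ and $\varepsilon^2N_0\ge N^{0.01}/4$, so $\log(1+\varepsilon^2N_0)=\Omega(\log N)$. In (a), the minimum equals $\log\log T$. In (b), take $T=\infty$ and note that $\log\log(mM)=O(\log m)$. ∎

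The main theorem of [DMWY23] places no limit on the stream length, so (a) implies it. (For $1<T\le2$ its bound is vacuous.) Some restriction on $M$ in (b) is necessary, as Appendix A shows. Taking $M=1$ and $T=\infty$ in Theorem 1.1 gives the bound of [JLY26].

### 1.2 Technical Overview

We begin with a single counter. Let $k$ players each add a random integer to it, and let $Z$ be the total. A last player then resets the counter to $0$ or to $L=a!$, by adding $-Z$ or $L-Z$. Given the memory states between players, the summands are still independent. If the memory has much fewer than $\log a$ bits, they also retain most of their entropy. We show that $Z$ and $Z+L$ are then statistically close, so the algorithm cannot tell which reset took place.

This experiment and the factorial shift come from Viola [Vio15], and the conditioning on states also appears in [HLY19, DMWY23, JLY26]. To prove closeness, we use the entropy increment argument for random walks [KV83, BDKY15] and a weak form of the finite addition theorems [Sár89, Lev97]. For the latter, the usual bound on a graph's diameter in terms of its minimum degree [EPPT89] gives a short proof.

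With $n$ counters, resetting all of them to $0$ or $L$ does not give a hard instance. Indeed, for a prime $p>\max\{2^{n+1},a\}$, the single residue $\sum_j2^jx_j \bmod p$ would reveal every counter using $O(n+\log a)$ bits. The distribution in Appendix B of the arXiv version of [DMWY23] has this form, so we cannot reuse it.

Our main step is to order the counters at random, choose a *pivot*, and reset only the counters up to the pivot. The remaining counters stay positive, so their contribution to the norm is known exactly. The reset is useful for two reasons:

- It depends only on the pivot and its predecessors. The chain rule therefore reduces the analysis of the pivot to the case of one counter.
- The pivot is a uniformly random member of the reset counters of its own weight. An estimator for $\|x\|_0$ reveals, for most of these counters, whether they are zero.

The second point is proved by the reconstruction argument of Dinur and Nissim [DN03], which takes the place of the one-way Gap-Hamming bound [JKS08]. Geometrically increasing weights supply the factor $\log N$, as in [KNW10a, DMWY23]. These ingredients are known, and some may also have counterparts in the sketch lower bound of [JLY26]. Our contribution is a way of combining them that applies directly to the algorithm.

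## 2 Preliminaries

Write $[L]=\{1,\dots,L\}$ and $A-A=\{y-y':y,y'\in A\}$. For bit vectors, $|b|$ is the Hamming weight and $\mathrm{dist}(b,b')$ is the Hamming distance.

An algorithm with space $s$ has a state in $\{0,1\}^s$ and free access to a random string $\rho$. Its transitions and output may depend arbitrarily on $\rho$ and on the position in the stream. As in [DMWY23], an update may add zero. (For $M=1$ and $T=\infty$, zero updates can be avoided by replacing $+1,0,-1$ with the pairs $(+1,+1)$, $(+1,-1)$, $(-1,-1)$. This doubles $x$ and the stream length.)

We write $H$ for entropy, $I$ for mutual information, $\mathrm{KL}$ for relative entropy and $\mathrm{SD}$ for statistical distance. Besides the chain rule and Fano's inequality [CT06], we use three standard facts:

- Pinsker's inequality: $\mathrm{SD}(P,Q)\le\sqrt{\mathrm{KL}(P\|Q)/2}$.
- Given one sample from $P$ or $Q$, chosen by a fair coin, any guess of the coin errs with probability at least $(1-\mathrm{SD}(P,Q))/2$.
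- For $h\ge1$, a $\mathrm{Binomial}(h,1/2)$ variable takes each value with probability at most $\min\{1/2,\,h^{-1/2}\}$.

## 3 Shift Invariance for Viola's Problem

The following theorem handles a single counter.

**Theorem 3.1.** *Let $a\ge2^{20}$ be an integer, $L=a!$ and $k=a^4$. Let $Y_1,\dots,Y_k$ be independent random variables in $[L]$ with*
$$\sum_{t=1}^k\big(\log L-H(Y_t)\big)\le \frac{k\log a}{8}.$$
*Then $Z=Y_1+\dots+Y_k$ satisfies $\mathrm{SD}(Z,Z+L)\le1/10$.*

We need one lemma, whose proof closes this section.

**Lemma 3.2.** *If $L=a!$ and $A\subseteq[L]$ has more than $L/a$ elements, then $L$ is a sum of at most $4a$ elements of $A-A$, with repetitions allowed.*

*Proof of Theorem 3.1.* Let $W_t=Y_1+\dots+Y_t$, with $W_0=0$. By independence,
$$I(Y_t;W_t)=H(W_t)-H(W_{t-1}).$$
These non-negative numbers sum to $H(Z)\le\log(kL)\le2a\log a$. Hence fewer than half of them exceed $\eta:=4\log a/a^3$. Likewise, fewer than half of the numbers $\log L-H(Y_t)$ exceed $\frac14\log a$. So we can fix $t$ with
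$$I(Y_t;W_t)\le\eta\qquad\text{and}\qquad H(Y_t)\ge\log L-\tfrac14\log a .$$

The quantity $I(Y_t;W_t)$ is the average of $\mathrm{KL}(W_{t-1}+y\,\|\,W_t)$ over $y\sim Y_t$. Let $A\subseteq[L]$ be the set of $y$ for which this divergence is at most $2\eta$. By Markov's inequality, $\Pr[Y_t\in A]\ge1/2$. Therefore
$$H(Y_t)\le1+\tfrac12\log|A|+\tfrac12\log L,$$
which gives $|A|\ge L/(4\sqrt a)>L/a$.

For $y,y'\in A$, Pinsker's inequality and the triangle inequality give $\mathrm{SD}(W_{t-1}+y,\,W_{t-1}+y')\le2\sqrt\eta$. Adding the independent variable $Y_t+\dots+Y_k$ to both sides cannot increase this distance. Thus
$$\mathrm{SD}(Z,Z+h)\le2\sqrt\eta\qquad\text{for all }h\in A-A.$$
The left side is a subadditive function of $h\in\mathbb Z$. By Lemma 3.2,
$$\mathrm{SD}(Z,Z+L)\le 4a\cdot2\sqrt\eta=16\sqrt{(\log a)/a}\le1/10.\qquad∎$$

*Proof of Lemma 3.2.* Cut $[L]$ into $L/a$ intervals of $a$ integers each. Some interval contains two elements of $A$. So $A-A$ contains a number $q$ with $1\le q<a$, and $q$ divides $L$.

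Join two vertices of $\{0,\dots,L\}$ when their difference lies in $A-A$. The sequence $0,q,2q,\dots,L$ is a path, so there is a shortest path $0=v_0,v_1,\dots,v_p=L$.

The translates $v_0+A,\ v_2+A,\ v_4+A,\dots$ are pairwise disjoint, since an intersection would give an edge that shortens the path. There are more than $p/2$ of them, and all lie in $[2L]$. Hence $(p/2)(L/a)<2L$, that is, $p<4a$. Finally, $L=\sum_{e=1}^{p}(v_e-v_{e-1})$. ∎

## 4 Lower Bound for Hamming Norm Estimation

Fix an algorithm as in Theorem 1.1. By taking the median of $O(1)$ independent copies, we may assume that it errs with probability at most $1/200$ on every legal stream. Let $s$ be its space.

Put $d=\min\{N,\lceil10^{-5}\varepsilon^{-2}\rceil\}$, and let $r\ge1$ be the largest integer with $d(3^r-1)/2\le N$. We form *levels* $0,\dots,r-1$, each consisting of $d$ *items*. An item of level $\ell$ is a block of $3^\ell$ coordinates. The blocks are disjoint, and coordinates outside them are never updated. To add $v$ to an item means to add $v$ to each of its coordinates.

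The number of items is
$$n=dr=\Omega\big(\varepsilon^{-2}\log(1+\varepsilon^2N)\big).\tag{1}$$
If $d=N$, this follows from $\ln(1+y)\le y$. Otherwise $10^{-5}\varepsilon^{-2}\le d\le\varepsilon^{-2}$, and it follows from $3^{2r}\ge3^{r+1}>1+2N/d$.

**Definition 4.1.** Let $S$ be a set of at least $d/2$ items of one level $\ell$. The *query* $z\in\{0,1\}^S$ adds $z_j$ to each item $j\in S$, using one update per coordinate. A stream of additions to items *exposes* $b\in\{0,1\}^S$ if it stays legal when any one query is appended, and at its end:

- every item above level $\ell$ is zero;
- an item $j\in S$ is positive if and only if $b_j=1$;
- every other item is positive.

**Lemma 4.2.** *There is a decoder that, given $S$, $\rho$, the length of a stream and the state reached on it, outputs $\hat b\in\{0,1\}^S$ with the following guarantee. If the stream exposes $b$, then $\mathbf E_\rho[\mathrm{dist}(\hat b,b)]\le|S|/25$.*

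We postpone its proof to the end of the section and turn to the main argument.

**Theorem 4.3.** *Let $a\ge2^{20}$ be an integer, $L=a!$ and $k=a^4$. If $T>kL$ and $m\ge3kN\lceil L/M\rceil$, then $s>(n\log a)/160$.*

*Proof.* Suppose that $s\le(n\log a)/160$.

**The stream.** Order the items from the highest level to the lowest, uniformly at random within each level, and call this order $\prec$. Choose the pivot $i$ uniformly among the items whose rank within their own level exceeds $d/2$. Let $\ell$ be the level of $i$, and let $S$ be the set of items $j\preceq i$ of level $\ell$. Then $|S|>d/2$, and by symmetry $i$ is uniform in $S$ given $S$.

Independently, draw a uniform matrix $X\in[L]^{k\times n}$ and a uniform bit $b_j$ for each item $j$. Let $X_j$ be the $j$-th column of $X$, and let $Z_j$ be the sum of its entries. The stream has two phases:

1. In round $t=1,\dots,k$, add $X_{t,j}$ to every item $j$.
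2. Add $-Z_j$ to every item $j$ above level $\ell$, and add $Lb_j-Z_j$ to every item $j\in S$.

In each round and in phase 2, coordinates are processed by increasing index. Each addition to a coordinate is split into updates of the same sign and magnitude at most $M$. Padding with zeros, we use exactly $\lceil L/M\rceil$ updates per addition in phase 1 and exactly $k\lceil L/M\rceil$ in phase 2. Thus every round has a fixed length, and the total length depends only on $S$.

Even with a query appended, there are at most $3kN\lceil L/M\rceil\le m$ updates, and all coordinates stay in $[0,kL]$. Items that phase 2 leaves alone end at $Z_j>0$. So the stream exposes $(b_j)_{j\in S}$.

The stream depends on $(\prec,i)$ only through $S$, and $i$ is uniform in $S$. Lemma 4.2 therefore gives
$$\Pr[\hat b_i\ne b_i]\le1/25.\tag{2}$$
By averaging, fix $\rho$ so that (2) still holds. We now show that this is impossible.

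**The pivot's column has high entropy.** Let $\Pi=(\sigma_1,\dots,\sigma_k)$ list the states after the $k$ rounds, and let $\sigma_0$ be the initial state. Note that $\Pi$ is a function of $X$ alone. Write $X_{\prec j}$ for the columns preceding $j$. For each fixed order, the chain rule gives
$$\sum_j\big(k\log L-H(X_j\mid\Pi,X_{\prec j})\big)=H(X)-H(X\mid\Pi)\le ks .$$
Every term is non-negative, and the pivot is uniform over at least $n/2$ items. So for $C=(\prec,\,i,\,\Pi,\,X_{\prec i})$ we have
$$k\log L-H(X_i\mid C)\le\frac{2ks}{n}\le\frac{k\log a}{80}.$$
Call a value $c$ of $C$ *good* if $k\log L-H(X_i\mid C=c)\le(k\log a)/8$. By Markov's inequality, $C$ is good with probability at least $9/10$.

**The pivot's bit is hidden.** Condition on $C=c$ for a good $c$. This constrains each row of $X$ separately: row $t$ must take the algorithm from $\sigma_{t-1}$ to $\sigma_t$, and must have the prescribed entries in the columns before $i$. Hence the rows remain independent. In particular, $X_{1,i},\dots,X_{k,i}$ are independent, and their entropies sum to $H(X_i\mid C=c)$. By Theorem 3.1, the conditional laws of $Z_i$ and $Z_i-L$ are within statistical distance $1/10$.

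Condition also on the bits $b_j$ for $j\ne i$. This does not change the law of $X$, and $b_i$ is still a uniform bit independent of $X$.

Apart from $i$, phase 2 touches only items that precede $i$, and $c$ determines their columns. It also determines $S$ and $\sigma_k$. So the final state, and with it $\hat b_i$, is now a function of $Z_i-Lb_i$ alone. Hence $\hat b_i\neq b_i$ with conditional probability at least $\frac12(1-\frac1{10})$. Altogether,
$$\Pr[\hat b_i\ne b_i]\ge\tfrac9{10}\cdot\tfrac9{20}>\tfrac1{25},$$
which contradicts (2). ∎

*Proof of Theorem 1.1.* Let $\Lambda=\min\{m,\log(mM),\log T\}$ and $a=\lfloor\Lambda^{1/1000}\rfloor$. By (1), it suffices to show that $s=\Omega(n\log\Lambda)$.

Suppose first that $a\ge2^{20}$, and put $L=a!$ and $k=a^4$. Then $kL\le2^{a^2}\le2^{\Lambda/1000}$. It follows that $kL<T$ and $L\le m^{0.001}M$. Also $6k\le a^5\le m^{0.005}$ and $N\le m^{0.991}$, so
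$$3kN\lceil L/M\rceil\le 6kN\,m^{0.001}\le m .$$
Theorem 4.3 now gives $s=\Omega(n\log a)=\Omega(n\log\Lambda)$.

Otherwise $\log\Lambda=O(1)$, and we only need $s=\Omega(n)$. Add an independent uniform bit $b_j$ to every item $j$, and let $\sigma$ be the resulting state. Write $b^\ell$ for the bits of level $\ell$ and $b^{>\ell}$ for those of higher levels.

Given $b^{>\ell}$, continue the stream by subtracting $b_j$ from each item above level $\ell$ and adding $1$ to each item below it. With a query on all of level $\ell$, the whole stream has at most $2N\le m$ updates and values in $\{0,1,2\}$. So it exposes $b^\ell$.

By Lemma 4.2, the bits of $b^\ell$ can be guessed from $(\rho,\sigma,b^{>\ell})$ with average error at most $1/25$. Fano's inequality for each bit and concavity of the binary entropy give $H(b^\ell\mid\rho,\sigma,b^{>\ell})\le d/2$. Summing over the levels, $n-s\le H(b\mid\rho,\sigma)\le n/2$. ∎

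*Proof of Lemma 4.2.* If the stream exposes $b$, then after query $z$ the norm is
$$\|x\|_0=w+3^\ell\,|b\vee z|\le\tfrac32\,d\,3^\ell,\qquad\text{where } w=d(3^\ell-1)/2+3^\ell(d-|S|).$$
For each $z$, the decoder runs query $z$ from the given state, obtains an output $F(z)$, and sets $f(z)=3^{-\ell}(F(z)-w)$. When $F(z)$ is a correct approximation, $f(z)$ is within $\tau:=\frac32\varepsilon d$ of $|b\vee z|$.

Call $b'\in\{0,1\}^S$ *consistent* if $f(z)$ is within $\tau$ of $|b'\vee z|$ for more than $3/4$ of all $z$. The decoder outputs the first consistent vector, or the zero vector if there is none. The expected fraction of incorrectly answered queries is at most $1/200$. By Markov's inequality, $b$ is consistent with probability at least $49/50$.

Suppose that $b$ and $b'$ are both consistent and that $h=\mathrm{dist}(b,b')\ge1$. For uniform $z$, the difference
$$D=|b\vee z|-|b'\vee z|=\sum_{j\in S}(b_j-b'_j)(1-z_j)$$
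lies in $[-2\tau,2\tau]$ with probability greater than $1/2$. But $D$ is an integer translate of a $\mathrm{Binomial}(h,1/2)$ variable, so no single value has probability greater than $1/2$. This forces $2\tau\ge1$.

Since $2\tau=3\varepsilon d<d$, we get $d>1$, and hence $\varepsilon^2d\le2\cdot10^{-5}$ by the choice of $d$. Moreover, the interval contains at most $4\tau+1\le6\tau$ integers, so $6\tau/\sqrt h>1/2$. Therefore
$$h<144\tau^2=324\,\varepsilon^2d^2<d/100\le|S|/50.$$
Thus $\mathrm{dist}(\hat b,b)\le|S|/50$ with probability at least $49/50$, and the expected distance is at most $|S|/25$. ∎

## Appendix A. A Space Upper Bound for Large Updates

The factor $\log\log(mM)$ cannot hold for all $m$ and $M$. To show this, we use the rounding idea behind the $O(k\log k)$ protocol for Sum-Equal (see [Vio15]).

**Proposition A.1.** *For $m\ge2$, one can compute $\|x\|_0$ exactly, with probability at least $2/3$, using $O(N\log(Nm)+\log\log(mM))$ bits, including the stored random bits.*

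*Proof.* Let $Q=100Nm$, and choose $p$ uniformly among the first $\lceil10N\log(mM)\rceil$ primes above $Q$. Then $\log p=O(\log(Nm)+\log\log(mM))$. With probability at least $9/10$, the prime $p$ divides no non-zero coordinate of the final vector.

Choose $g$ uniformly in $\{0,\dots,p-1\}$, and keep one counter modulo $Q$ for each coordinate. When $v$ is added to coordinate $u$, add $\lfloor Qgv/p\rfloor$ to counter $u$. At the end, this counter is within $m$ of $Qgx_u/p$ on the circle $\mathbb R/Q\mathbb Z$. Declare $x_u=0$ if and only if the counter is within $m$ of zero.

This is always correct when $x_u=0$. When $p\nmid x_u$, the point $Qgx_u/p$ is uniform over $p$ equally spaced points, so the test errs with probability at most $4m/Q+1/p\le1/(20N)$. A union bound finishes the proof. ∎

For fixed $N$ and $m$ and sufficiently large $M$, this algorithm uses $O(\log\log M)$ bits, with no factor $\varepsilon^{-2}\log N$.
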